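# A Short Proof of the Inertial Updating Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract:** Dominiak, Kovach, and Tserenjigmid (2025) characterize *Inertial Updating*, under which a decision maker who learns a set of probability distributions adopts the member subjectively closest to her prior. We give a short, direct proof of their theorem. The key observation is that her revealed ranking of beliefs is *single-peaked on every line segment*. Her distance function can therefore be read off one segment, which joins the prior to a degenerate belief. The argument needs neither Debreu's representation theorem nor the axiom of *Extremeness*, which is thus redundant. The characterization of weighted Inertial Updating follows by a change of variables.

## 1. Introduction

When can a change of beliefs be explained as the smallest change that accommodates the news? Dominiak, Kovach, and Tserenjigmid (2025), henceforth DKT, answer this question for a decision maker (DM) whose information is a set of distributions over states. They show that seven axioms on conditional preferences hold exactly when each posterior minimizes a continuous, locally nonsatiated distance from the prior.

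Their proof is indirect. Five steps reduce the theorem to its counterpart for a weighted model, whose sufficiency part takes eleven more. There, Debreu's theorem supplies the distance function, and a separate argument based on Extremeness supplies local nonsatiation.

This paper measures the distance directly. As an illustration, take a DM with prior $\mu=(0.5,0.3,0.2)$ who regards certainty of the third state as the most drastic revision of her views. To learn how far she considers a belief $x$ to be from $\mu$, tell her that the true distribution is either $x$ or
$$v_t=(1-t)\mu+t\,(0,0,1).$$
Raise $t$ from zero and record the value at which she switches from $v_t$ to $x$. If she uses Euclidean distance and $x=(0.15,0.65,0.2)$, she switches at $t=1/2$. We show that, under the axioms, **the switching point is always a distance function that represents her behavior**.

One geometric fact drives the proof: a belief strictly between two others is robustly closer to the prior than at least one of them. It takes a paragraph to prove, and it has four consequences:

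- (i) some degenerate belief is the farthest of all;
- (ii) the segment from the prior to that belief is a strictly increasing scale;
- (iii) the distance read off this scale has the required convexity property;
- (iv) this distance is locally nonsatiated.

The first two replace Debreu's theorem, and the last replaces Extremeness. The only decision-theoretic result we import is the Anscombe–Aumann theorem, which DKT also use.

Section 2 recalls the model, and Section 3 states the axioms and results. Section 4 discusses earlier work and the ideas we borrow from it. Appendix A contains the proofs.

## 2. Model

All definitions and axioms are DKT's. We follow the numbering of the version of their paper that includes the weighted model.

### 2.1 Basic Setup

Fix a finite set of states $S$ and a finite set of outcomes $X$. Acts are maps from $S$ to the set $\Delta(X)$ of lotteries, and lotteries are identified with constant acts. For lotteries $p,q$ and an event $E$, the act $pEq$ pays $p$ on $E$ and $q$ elsewhere. A preference over acts has a *subjective expected utility (SEU) representation* $(u,x)$ if it ranks acts $f$ by $\sum_s x(s)u(f(s))$. Here $u$ is a nonconstant expected utility function and $x$ is a distribution on $S$.

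Write $\Delta$ for the set of distributions on $S$, which we call beliefs, and $\delta_s$ for its vertices. The segment joining $x$ and $y$ is $[x,y]$. Let $B(x,\epsilon)=\{y\in\Delta:\|x-y\|\le\epsilon\}$, and take interiors relative to $\Delta$. We assume $|S|\ge2$, since with one state every condition in our theorems reduces to Axiom 1.

### 2.2 Information Constraints and Inertial Updating

An **information constraint** is a nonempty closed subset of $\Delta$ that is convex or finite. The DM has a preference $\succsim_I$ over acts for each constraint $I$. Her initial preference is ${\succsim}={\succsim_\Delta}$.

**Definition 1 (Distance Function).** A map $d:\Delta\to\mathbb R$ is a **distance function** for $\mu\in\Delta$ if

- (i) whenever $x\ne y$ and $d(x)=d(y)$, some $z$ strictly between $x$ and $y$ has $d(z)<d(x)$;
- (ii) $d(\mu)<d(x)$ for all $x\neq\mu$.

It is **locally nonsatiated** if each $x\ne\mu$ is a limit of beliefs $z$ with $d(z)<d(x)$. A **tie-breaker** for $d$ is a strict total order $\lhd$ on $\Delta$ such that $d(x)<d(y)$ implies $x\lhd y$.

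**Definition 2 (Inertial Updating).** An **Inertial Updating** representation of $\{\succsim_I\}$ consists of a utility $u$, a full-support prior $\mu$, a distance function $d$ for $\mu$, and a tie-breaker $\lhd$, such that each $\succsim_I$ has the SEU representation $(u,\mu_I)$ with
$$\mu_I=\text{the }\lhd\text{-least minimizer of }d\text{ on }I.$$

## 3. Axiomatic Characterization

Below, $f,g,h$ range over acts, $p,q,r,r'$ over lotteries, $E$ over events, $x,y$ over beliefs, and $I,J,K$ over constraints.

**Axiom 1 (Standard Postulates).** Each $\succsim_I$ is complete, transitive, and nontrivial, and satisfies:

- *Archimedean property:* if $f\succ_I g\succ_I h$, then $\alpha f+(1-\alpha)h\succ_I g\succ_I\beta f+(1-\beta)h$ for some $\alpha,\beta\in(0,1)$.
- *Independence:* for $\alpha\in(0,1]$, $f\succsim_I g$ if and only if $\alpha f+(1-\alpha)h\succsim_I\alpha g+(1-\alpha)h$.
- *Monotonicity:* if $f(s)\succsim_I g(s)$ for all $s$, then $f\succsim_I g$.

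In addition, all the $\succsim_I$ agree on lotteries, and $f\succ g$ whenever $f(s)\succsim g(s)$ for all $s$ with at least one strict comparison.

The theorem of Anscombe and Aumann (1963), in its standard form, says that the conditions up to and including Monotonicity are equivalent to an SEU representation. The belief is unique, and the utility is unique up to a positive affine transformation.

The next three axioms make updating a consistent choice of one belief from each constraint.

**Axiom 2 (Compliance).** $pEq\sim_{\{x\}}x(E)\,p+(1-x(E))\,q$.

**Axiom 3 (Internal Consistency).** Each $I$ contains some $x$ with ${\succsim_I}={\succsim_{\{x\}}}$.

**Axiom 4 (Informational Betweenness).** If $K\subseteq J\subseteq I$ and ${\succsim_K}={\succsim_I}$, then ${\succsim_J}={\succsim_I}$.

The remaining axioms are regularity conditions. Call $x$ **robustly closer** than $y$, written $x\,P\,y$, if for some $\epsilon>0$,
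$${\succsim_{\{x',y'\}}}={\succsim_{\{x'\}}}\quad\text{for all }x'\in B(x,\epsilon)\text{ and }y'\in B(y,\epsilon).$$
Write $x\,R\,y$ when $x\,P\,y$ fails.

**Axiom 5 (Extremeness).** If $I$ and $J$ are convex, $J\subseteq\operatorname{int}(I)$, and ${\succsim_I}\neq{\succsim}$, then ${\succsim_J}\neq{\succsim_I}$.

**Axiom 6 (Revealed Transitivity).** If $x\,R\,y$ and $y\,R\,z$, then $x\,R\,z$.

**Axiom 7 (Revealed Consistency).** If $x\ne y$ and ${\succsim_{[x,y]}}={\succsim_{\{x\}}}$, then $x\,P\,y$.

**Theorem 1.** *For a family $\{\succsim_I\}$, the following are equivalent:*

- *(a) it satisfies Axioms 1–7;*
- *(b) it satisfies Axioms 1–4, 6, and 7;*
- *(c) it has an Inertial Updating representation with a continuous, locally nonsatiated distance function.*

*In that case, for a suitable state $s^*$, the distance function may be taken to be*
$$d(x)=\sup\big\{t\in[0,1]:{\succsim_{\{v_t,x\}}}={\succsim_{\{v_t\}}}\big\},\qquad v_t=(1-t)\mu+t\,\delta_{s^*}.$$

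The equivalence of (a) and (c) is DKT's Theorem 1. Condition (b) and the formula for $d$ are by-products of our proof.

To see why Extremeness is unnecessary, suppose that distance along some segment had two valleys separated by a hill. Start at the bottom of the higher valley, cross the hill, and stop on first returning to the starting level. On the segment just traversed, the two endpoints tie for closest. Revealed Consistency forbids such a tie. Hence distance rises along every ray from the prior, and no other belief is a local minimum. Step 2 of the proof runs this argument on the revealed ranking, before any distance function is available.

### 3.1 Weighted Inertial Updating

A **weighted Inertial Updating** representation replaces each posterior $\mu_I$ in Definition 2 by $w\mu+(1-w)\mu_I$, for a fixed $w\in[0,1]$. DKT characterize it by substituting three weaker conditions for Compliance.

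**Axiom 8 (Linearity).** If $pEq\sim_{\{x\}}r$ and $pEq\sim_{\{y\}}r'$, then $pEq\sim_{\{\lambda x+(1-\lambda)y\}}\lambda r+(1-\lambda)r'$ for all $\lambda\in[0,1]$.

**Axiom 9 (Event Independence).** If $p\succsim q$, $x(E)\ge y(E)$, and $pEq\succsim_{\{y\}}r$, then $pEq\succsim_{\{x\}}r$.

**Axiom 10 (Initial Compliance).** If ${\succsim_{\{x\}}}={\succsim}$, and ${\succsim_{\{y\}}}\ne{\succsim}$ for some $y$, then $pEq\sim x(E)\,p+(1-x(E))\,q$.

Their second theorem follows quickly from the first, so the direct route loses no generality.

**Theorem 2.** *Axioms 1 and 3–10 hold exactly when $\{\succsim_I\}$ has a weighted Inertial Updating representation with a continuous, locally nonsatiated distance function. The equivalence remains true without Axiom 5.*

## 4. Related Literature

The closest work is DKT, which contains the only earlier proof of the characterization that we know of. We keep their plan of extracting a total order from binary constraints and then representing $R$ numerically. Our Step 1 is their revealed preference argument, which goes back to Arrow (1959) and Sen (1971). Our necessity proof and the first step of the proof of Theorem 2 are shortened forms of theirs.

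The difference lies in the construction of the distance. DKT apply Debreu (1954) and then establish the geometry of the resulting function with the help of Extremeness. We establish the geometry first, without Extremeness, and use it to write the function down. Identifying $R$ as the closure of the revealed order also removes their $\epsilon$-arguments from both directions.

Measuring each alternative by its match on a reference line is the method of Wold (1943); see Banerjee and Mitra (2018) for a modern treatment. In consumer theory, monotonicity of preferences provides the line. Here no monotonicity in beliefs is assumed, so the line must be derived from the axioms.

The link between consistent, continuous choice and single-peakedness is also known. Moulin (1984) studies it for intervals, and Bossert and Peters (2009) characterize a class of single-peaked choice functions by independence of irrelevant alternatives and continuity. Peters and Wakker (1991) obtain quasiconcave representations of choice from convex sets. Our Step 2 is in this spirit, with Revealed Consistency in the role of continuity, but it relies on none of these results.

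Finally, Dominiak, Kovach, and Tserenjigmid (2023) characterize Inertial Updating for ordinary events using Matzkin's (1991) extension of Afriat's theorem. That argument concerns finitely many constraints and does not cover the present domain.

## Appendix A. Proofs

### A.1 Proof of Theorem 1

Two observations serve both directions.

First, by the Anscombe–Aumann theorem, Axiom 1 says exactly that the $\succsim_I$ have SEU representations $(u,\mu_I)$ with a common $u$ and with $\mu:=\mu_\Delta$ of full support. Then ${\succsim_I}={\succsim_J}$ if and only if $\mu_I=\mu_J$. Axiom 2 says that $\mu_{\{x\}}=x$ (take $u(p)\ne u(q)$). So Axioms 2 and 3 together say that $\mu_I\in I$ for all $I$.

Second, suppose that each $\mu_I$ is the least element of $I$ under a strict total order $\lhd$, with weak version $\unlhd$. By definition, $x\,R\,y$ then means that $(x,y)$ is a limit of pairs $(x',y')$ with $x'\rhd y'$. Every pair $(x,x)$ is such a limit, because every ball contains two distinct beliefs. Hence
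$$R\text{ is the closure of }\unrhd\text{ in }\Delta\times\Delta.\tag{1}$$
In particular, $R$ is closed, and $x\,P\,y$ implies $x\lhd y$.

Since (a) trivially implies (b), it remains to prove that (b) implies (c) and that (c) implies (a).

**Sufficiency.** Assume (b).

**Step 1.** *Each $\mu_I$ is the least element of $I$ under a single strict total order $\lhd$. Moreover,*
$$\mu_I\,P\,y\quad\text{whenever }I\text{ is convex and }y\in I\setminus\{\mu_I\}.\tag{2}$$

Axiom 4 with $K=\{\mu_I\}$ gives $\mu_J=\mu_I$ whenever $\mu_I\in J\subseteq I$. For $x\ne y$, put $x\lhd y$ if $\mu_{\{x,y\}}=x$. Exactly one of $x\lhd y$ and $y\lhd x$ holds. Taking $J=\{\mu_I,y\}$ shows that $\mu_I\lhd y$ for every other $y\in I$. Thus every triple has a least element, so $\lhd$ is transitive. Taking $J=[\mu_I,y]$ and applying Axiom 7 gives (2).

**Step 2.** *If $x$ lies strictly between distinct beliefs $a$ and $b$, then $x\,P\,a$ or $x\,P\,b$.*

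Suppose not. By (2), both $m'=\mu_{[a,x]}$ and $m=\mu_{[x,b]}$ differ from $x$. By symmetry, assume $m'\lhd m$. The set $\{z\in[m',x]:m\,R\,z\}$ is closed and contains $m'$. Let $y$ be its point nearest to $x$.

Every $z$ strictly between $y$ and $m$ satisfies $m\,P\,z$. This follows from the choice of $y$ if $z\in[y,x]$, and from (2) if $z\in[x,m]$. So all these $z$ satisfy $z\rhd m$, and (1) gives $z\,R\,m$ for every $z$ in the closed segment $[y,m]$. By (2), $\mu_{[y,m]}$ can then only be $m$. But now (2) gives $m\,P\,y$, contradicting $m\,R\,y$. This proves Step 2.

We record one consequence:
$$x\,P\,b\quad\text{whenever }x\in[\mu,b]\text{ and }x\neq b.\tag{3}$$
For $x=\mu$, this is (2) with $I=\Delta$. Otherwise it is Step 2 with $a=\mu$, since $\mu\lhd x$ rules out $x\,P\,\mu$.

**Step 3.** *For a suitable $s^*$, the function $d$ in the theorem is continuous and represents $R$.*

Let $\delta_{s^*}$ be the $\lhd$-greatest of the finitely many vertices. The set $\{x:x\unlhd\delta_{s^*}\}$ is convex by Step 2 and contains every vertex, so it equals $\Delta$. Thus $v_0\unlhd x\unlhd v_1$ for all $x$. By (3), $v_t\,P\,v_{t'}$ whenever $t<t'$. Hence $d(x)=\sup\{t:v_t\unlhd x\}$ is well defined, $d(v_t)=t$, and $v_t\,R\,v_{t'}$ holds exactly when $t\ge t'$.

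The point $v_{d(x)}$ is a limit of points $v_t\unlhd x$. It is also a limit of points $v_t\unrhd x$: let $t\downarrow d(x)$ if $d(x)<1$, and take $t=1$ otherwise. By (1), $x\,R\,v_{d(x)}$ and $v_{d(x)}\,R\,x$. Axiom 6 therefore gives
$$x\,R\,y\iff v_{d(x)}\,R\,v_{d(y)}\iff d(x)\ge d(y).$$
For $t\in[0,1]$, the sets $\{d\ge t\}=\{x:x\,R\,v_t\}$ and $\{d\le t\}=\{x:v_t\,R\,x\}$ are closed. So $d$ is continuous.

**Step 4.** *$(u,\mu,d,\lhd)$ is the required representation.*

By Step 3, $x\,P\,y$ means $d(x)<d(y)$. Step 2 then gives property (i) of Definition 1, while (3) gives property (ii) and local nonsatiation. Since $x\,P\,y$ implies $x\lhd y$, the order $\lhd$ is a tie-breaker. The $\lhd$-least element $\mu_I$ of $I$ is therefore the $\lhd$-least minimizer of $d$ on $I$.

**Necessity.** Assume (c). Then $\mu_\Delta=\mu$, and $\mu_I$ is the least element of $I$ under the tie-breaker $\lhd$. The opening observations give Axioms 1–3 and (1).

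*Informational Betweenness.* If $K\subseteq J\subseteq I$ and $\mu_K=\mu_I$, then the least element of $I$ lies in $J$. So it is also the least element of $J$.

*Extremeness.* If $\mu_I\ne\mu$, local nonsatiation prevents the minimizer $\mu_I$ from lying in $\operatorname{int}(I)$. So $\mu_I\neq\mu_J$ when $J\subseteq\operatorname{int}(I)$.

*Revealed Transitivity.* It suffices to show that $R=\{(x,y):d(x)\ge d(y)\}$. The right side is closed and contains $\unrhd$, so it contains $R$ by (1). Conversely, let $d(x)\ge d(y)$. If $y=\mu$, then $x\unrhd y$. Otherwise $y$ is a limit of beliefs $z$ with $d(z)<d(y)\le d(x)$, and these satisfy $x\rhd z$. In both cases, (1) gives $x\,R\,y$.

*Revealed Consistency.* If $\mu_{[x,y]}=x\ne y$, then $x$ minimizes $d$ on $[x,y]$, and property (i) excludes $d(x)=d(y)$. So $d(x)<d(y)$, which by the previous paragraph means $x\,P\,y$. ∎

### A.2 Proof of Theorem 2

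Both sides of the equivalence imply Axioms 1 and 3, so assume these. Let $(u,\mu_I)$ represent $\succsim_I$, and put $\mu=\mu_\Delta$ and $\varphi(x)=\mu_{\{x\}}$.

**Step 1.** *Axioms 8–10 hold if and only if $\varphi(x)=w\mu+(1-w)x$ for some $w\in[0,1]$ and all $x$.*

Under $\succsim_{\{x\}}$, the act $pEq$ is indifferent to the lottery $\varphi(x)(E)\,p+(1-\varphi(x)(E))\,q$. The three axioms therefore say, respectively:

- $\varphi$ is affine;
- $x(E)\ge y(E)$ implies $\varphi(x)(E)\ge\varphi(y)(E)$;
- either $\varphi\equiv\mu$, or $\varphi(x)=\mu$ implies $x=\mu$.

The stated formula has all three properties.

Conversely, the second property shows that $\beta(s):=\varphi(\delta_{s'})(s)$ is the same for all $s'\ne s$. Put $w=\sum_s\beta(s)\ge0$. Since probabilities sum to one, $\varphi(\delta_s)=\beta+(1-w)\delta_s$. The second property also gives $\varphi(\delta_s)(s)\ge\beta(s)$, so $w\le1$. As $\varphi$ is affine, $\varphi(x)=\beta+(1-w)x$ for all $x$. By Axiom 3, $\varphi$ takes the value $\mu$, so the third property gives $\varphi(\mu)=\mu$. Hence $\beta=w\mu$.

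**Step 2.** *Reduction to Theorem 1.*

Either side of the equivalence now yields the formula of Step 1, and $\varphi$ determines $w$.

If $w=1$, Axiom 3 gives ${\succsim_I}={\succsim}$ for all $I$, and both sides hold. Indeed, $R$ is empty, Axioms 4–7 are immediate, and Euclidean distance from $\mu$ with lexicographic tie-breaking gives a weighted representation.

If $w<1$, then $\varphi$ is injective. By Axiom 3, there is a unique $c(I)\in I$ with $\mu_I=w\mu+(1-w)c(I)$, and $c(\Delta)=\mu$. Let $\succsim'_I$ have the SEU representation $(u,c(I))$. This new family satisfies Axioms 1–3, and ${\succsim'_I}={\succsim'_J}$ if and only if ${\succsim_I}={\succsim_J}$. Axioms 4–7 involve preferences only through such equalities, so each holds for one family exactly when it holds for the other. Finally, $(d,\lhd)$ gives a weighted representation of $\{\succsim_I\}$ exactly when it gives an Inertial Updating representation of $\{\succsim'_I\}$. Applying Theorem 1 to $\{\succsim'_I\}$ completes the proof. ∎
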